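\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}

\title{Exact power spectrum and spacing correlations of rectangular billiards containing point-like perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The power spectrum of the level fluctuations in rectangular microwave cavities with wire antennas has been described by semi-Poisson statistics [M. Bia{\l}ous {\it et al.}, Phys. Rev. E {\bf 94}, 042211 (2016)]. We derive the power spectrum of singular billiards exactly, at all frequencies and for any number and strength of the point scatterers, under the usual hypothesis of Poissonian unperturbed levels. We prove that the covariance of two spacings $q$ levels apart is positive for large $q$ and decays as $q^{-2}$. Its first two asymptotic coefficients depend only on the scattering phase shifts. At low frequency the power spectrum therefore consists of the Poissonian $1/f^2$ term, a negative $1/f$ term, and a logarithm which the form-factor approximation misses. An explicit inequality shows that more than $q/4$ scatterers are needed to attain the semi-Poisson variance of a sum of $q\geq9$ consecutive spacings.
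\end{abstract}

\maketitle

\section{Introduction}

How the classical dynamics of a system is reflected in the fluctuations of its energy levels is a central question of quantum chaos. The levels of generic integrable systems are expected to be Poissonian~\cite{Berry1977}, and those of chaotic systems to follow random matrix theory (RMT)~\cite{Bohigas1984}. A widely used measure of long-range correlations is the power spectrum of the $\delta_q$ statistic, the displacement of the $q$th unfolded level from its mean position~\cite{Relano2002}. It is commonly evaluated with a formula that contains only the spectral form factor~\cite{Faleiro2004}. Since $\delta_q$ refers to ordered levels, however, it depends on correlation functions of all orders, and Riser, Osipov and Kanzieper showed that this formula is only an approximation~\cite{Riser2017}. Exact results have since been obtained in RMT~\cite{Riser2017}, for Poissonian levels~\cite{Riser2021} and for independent spacings~\cite{Corps2021}. For the unitary ensemble they led to a derivation of Dyson's law and of its corrections~\cite{Riser2023}. According to this law, the covariance of two spacings $q$ levels apart is negative and decays as $q^{-2}$.

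Singular billiards, that is, integrable billiards containing zero-range perturbations~\cite{Seba1990}, are among the simplest systems that follow neither Poisson statistics nor RMT. They are realized by flat microwave cavities, in which the antennas act as the scatterers~\cite{Haake1991}. Bia{\l}ous {\it et al.}~\cite{Bialous2016} measured the power spectrum and the Dyson-Mehta statistic of rectangular cavities with two antennas. They reproduced the data numerically with the model of Ref.~\cite{Tudorovskiy2010} and concluded that, as the coupling grows, the long-range correlations approach semi-Poisson statistics~\cite{Bogomolny1999}. A later measurement of the power spectrum was interpreted in the same way~\cite{Bialous2023}. In both works the analytical curve was the form-factor approximation for a semi-Poisson sequence.

The existing theory concerns other quantities. For one scatterer and Poissonian unperturbed levels, Bogomolny, Gerland and Schmit computed the two-point correlation function~\cite{Bogomolny2001}. Bogomolny, Giraud and Schmit obtained the $n$th-neighbor spacing distributions and their tails~\cite{Bogomolny2002}, and theirs is the work closest to the present one. The form factor $K(\tau)$ was studied semiclassically for one or several scatterers~\cite{Legrand1997} and expanded in powers of $\tau$~\cite{Berkolaiko2001,Giraud2002,Rahav2002}. These expansions start from $K(0)=1$, which already differs from the semi-Poisson value $1/2$. To our knowledge, neither the power spectrum nor the covariances of distant spacings have been determined, even for one scatterer.

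The purpose of this article is to determine both, for an arbitrary number of scatterers. In Sec.~\ref{Results} the model is defined and the results are stated. The power spectrum is derived in Sec.~\ref{Power} and the spacing covariances in Sec.~\ref{Cov}. In Sec.~\ref{Comparison} we prove a bound that holds at finite $q$ and compare the results with semi-Poisson statistics and with the experiments.

\section{Analytical results\label{Results}}

\subsection{The model}

Consider a rectangle with side lengths $L_1$, $L_2$, Dirichlet walls and $r$ point scatterers at $(x_a,y_a)$. To each unfolded unperturbed level $e_j$ belongs the vector $v_j\in\mathbb{R}^r$ of the values of its wave function at the scatterers, with components $2\sin(\pi n_1x_a/L_1)\sin(\pi n_2y_a/L_2)$. In a window high in the spectrum, the perturbed levels $E_j$ are the solutions of
\begin{equation}
\det[G(x)-C]=0,\qquad G(x)=\sum_j\frac{w_j}{e_j-x},\qquad w_j=v_jv_j^T .
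\label{secular}
\end{equation}
The sum is taken symmetrically at infinity. The real symmetric matrix $C$ contains the renormalized couplings, and we write its eigenvalues as $\pi\cot\theta_a$ with $0<\theta_a<\pi$. For well separated scatterers the $\theta_a$ are, up to sign, their phase shifts. A scatterer with scattering length $\beta$~\cite{Tudorovskiy2010} has $\cot\theta=(2/\pi)[\ln(\kappa\beta/2)+\gamma]$ at wave number $\kappa$, where $\gamma$ is Euler's constant. This varies slowly, and $C$ is held fixed within the window.

As in Refs.~\cite{Bogomolny2001,Bogomolny2002}, we take the $e_j$ to be a Poisson process of unit density on the real line. The $v_j$ are identically distributed and independent of each other and of the levels. This form of the Berry-Tabor hypothesis defines the model; it has not been proved for an actual rectangle. Of the distribution of $v$ we require that (i) all moments are finite, (ii) $\langle vv^T\rangle$ is the unit matrix, and (iii) no nonzero quadratic form in $v$ vanishes with probability one. These conditions hold for scatterers at generic positions, where the $2r$ arguments of the sines are independent and uniform.

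Let $\ind M$ be the number of positive eigenvalues of a symmetric matrix $M$, and put $\xi(x)=\ind[G(x)-C]$. Between the poles $G'(x)$ is positive definite, so each perturbed level raises $\xi$ by one. At a pole one eigenvalue jumps from $+\infty$ to $-\infty$. The numbers of perturbed and unperturbed levels in $(0,L)$ thus obey the standard spectral-shift relation
\begin{equation}
\cN(L)=\cN_0(L)+m,\qquad m=\xi(L)-\xi(0),\qquad |m|\leq r .
\label{shift}
\end{equation}
Levels with $v_j=0$, if present, stay in place and are counted in $\cN$.

\subsection{Spectral properties of the singular billiards}

We denote the spacings by $s_j=E_{j+1}-E_j$ and define their covariances and spectral density by
\begin{equation}
I_q=\langle s_js_{j+q}\rangle-1,\qquad S(\omega)=I_0+2\sum_{q\geq1}I_q\cos q\omega ,
\end{equation}
where the average is taken along the spectrum. The power spectrum of $\delta_q=\sum_{j=1}^q(s_j-1)$ is $P_k=N^{-1}|\sum_{q=0}^{N-1}\delta_qe^{-iq\omega}|^2$ with $\omega=2\pi k/N$. If the trend $q\delta_N/N$ is first removed from $\delta_q$, summation by parts gives, for $N\to\infty$ at fixed $0<\omega<2\pi$,
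\begin{equation}
\langle P_k\rangle\to\frac{S(\omega)}{4\sin^2(\omega/2)} .
\label{PS}
\end{equation}
Otherwise $S(\omega)$ is replaced by $S(\omega)+S(0)$~\cite{Riser2023}. Poisson statistics has $S\equiv1$. Semi-Poisson statistics has independent spacings with $S\equiv1/2$ and $\langle\delta_q^2\rangle=q/2$.

The first result is a formula for $S(\omega)$. For real symmetric $r\times r$ matrices $A,B$ let $\Theta(y)=v^TAv/y+v^TBv/(y-1)$ and
\begin{equation}
\phi(A,B)=\int_0^1\langle e^{i\Theta(y)}\rangle\,dy,\qquad
J(A,B)=i\tr[C(A+B)]+\int_{y\notin(0,1)}\langle1-e^{i\Theta(y)}\rangle\,dy ,
\label{phiJ}
\end{equation}
with the last integral taken symmetrically at infinity. For $z=e^{i\omega}\neq1$ the function
\begin{equation}
W(A,B)=\frac{1}{1+J(A,B)-z\phi(A,B)}=\int e^{i\tr(AX+BY)}\,d\rho^{(z)}(X,Y)
\label{W}
\end{equation}
is the Fourier transform of a finite complex measure $\rho^{(z)}$ on pairs of symmetric matrices, and
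\begin{equation}
S(\omega)=2\re\int z^{\ind Y-\ind X}\,d\rho^{(z)}(X,Y).
\label{exact}
\end{equation}
For one scatterer $A$ and $B$ are numbers, and this becomes
\begin{equation}
S(\omega)=\cos^2\frac{\omega}{2}+\frac{\sin\omega}{\pi}\re\int\frac{W(0,A)-W(A,0)}{A}\,dA
-\frac{2}{\pi^2}\sin^2\frac{\omega}{2}\,\re\iint\frac{W(A,B)}{AB}\,dA\,dB .
\label{exact1}
\end{equation}
The integrals are principal values, taken over $1/T<|A|,|B|<T$ with $T\to\infty$.

The second result is the counterpart of Dyson's law. With
\begin{equation}
g_1=\sum_{a=1}^r\sin^2\theta_a,\qquad g_2=\sum_{a=1}^r\sin^2\theta_a\cos2\theta_a ,
\end{equation}
we have $S(0)=1$ and
\begin{equation}
I_q=\frac{2g_1}{\pi^2q^2}+\frac{2g_2}{\pi^2q^3}+O(q^{-4+\epsilon}).
\label{law}
\end{equation}
Here and below $\epsilon>0$ is arbitrary. Distant spacings are thus positively correlated, in contrast to RMT, and neither coefficient depends on the distribution of $v$. For $\omega\to0^+$ and $q\to\infty$, respectively, it follows that
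\begin{equation}
\frac{S(\omega)}{4\sin^2(\omega/2)}=\frac{1}{\omega^2}-\frac{2g_1}{\pi\omega}+\frac{2g_2}{\pi^2}\ln\omega+O(1),\qquad
\langle\delta_q^2\rangle=q-\frac{4g_1}{\pi^2}\ln q+O(1).
\label{small}
\end{equation}

The third result has no unspecified constant. For every $C$ and every $q\geq r/\pi^2$,
\begin{equation}
\langle\delta_q^2\rangle\geq q-\frac{4r}{\pi^2}\left(1+\ln\frac{\pi^2q}{r}\right)-4\left(\frac{2}{e}\right)^{q+1}.
\label{bound}
\end{equation}
The coefficient of $\ln q$ is optimal by Eq.~(\ref{small}), since $g_1=r$ for $C=0$.

\section{Determination of the power spectrum\label{Power}}

\subsection{Reduction to two energies}

The pairs of energies $x<x'$ that enclose exactly $q\geq1$ levels fill rectangles of areas $s_js_{j+q}$. For $q=0$ they fill triangles of areas $s_j^2/2$. Taking the area per unit length of the spectrum and using the ergodic theorem, we get
\begin{equation}
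\Lambda_q\equiv\int_0^\infty{\rm Prob}[\cN(L)=q]\,dL=
\begin{cases}(1+I_0)/2,&q=0,\\ 1+I_q,&q\geq1.\end{cases}
\label{Lambda}
\end{equation}
This link between spacing covariances and counting statistics also underlies Refs.~\cite{Riser2017,Riser2023}.

Following Ref.~\cite{Bogomolny2002}, we treat the unperturbed levels inside and outside $(0,L)$ separately and rescale by $L$. Put $X=L[G(0)-C]$ and $Y=L[G(L)-C]$, so that $m=\ind Y-\ind X$. A level at $Ly$ adds
\begin{equation}
u(y)=\left(\frac{w}{y},\frac{w}{y-1}\right)
\end{equation}
to $(X,Y)$. There are $n$ inner levels with probability $\Pi_n(L)=e^{-L}L^n/n!$. They are independent, with $y$ uniform in $(0,1)$, and we call the resulting distribution of $u(y)$ $\mu$. The outer levels have density $L$ in the variable $y$. Together with the term $-L(C,C)$ they produce a distribution $\nu_L$. The Fourier transforms of $\mu$ and $\nu_L$ are $\phi$ and $e^{-LJ}$.

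We write convolutions as products, so that $\nu_L\nu_{L'}=\nu_{L+L'}$. Given $\cN_0(L)=n$, the pair $(X,Y)$ has the distribution $\nu_L\mu^n$. Define the probability measures
\begin{equation}
\rho_n=\int_0^\infty\Pi_n(L)\,\nu_L\mu^n\,dL ,
\label{rhon}
\end{equation}
whose Fourier transforms are $\phi^n/(1+J)^{n+1}$. Let $Q_m(n)$ be the probability of the value $m$ under $\rho_n$. Then Eq.~(\ref{shift}) gives
\begin{equation}
\Lambda_q=\sum_{|m|\leq r}Q_m(q-m),
\label{LQ}
\end{equation}
where $Q_m(n)=0$ if $n<0$ or $n+m<0$.

\subsection{Smoothness estimates\label{Smooth}}

Since $\ind$ is discontinuous, all expansions below rest on the smoothness of the distributions. We write $\|\cdot\|$ for the total variation norm, which for a density is its $L^1$ norm. The letter $c$ denotes positive constants that do not depend on $L$ or $n$.

Fix $0<\sigma\leq1$ and let $L\geq1$. Consider the contribution to $(G(0),G(L))$ of Poissonian levels of density $\sigma$ on $(-\infty,-1)\cup(L+1,\infty)$. We claim that {\it it has a smooth density, each derivative of which has a norm bounded uniformly in $L$.}

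After subtraction of the mean, its Fourier transform is $e^{-\psi}$, with
\begin{equation}
\psi(A,B)=\sigma\int\langle1-e^{i\Phi}+i\Phi\rangle\,dx,\qquad \Phi=\frac{a}{x}+\frac{b}{x-L},\qquad a=v^TAv,\quad b=v^TBv .
\end{equation}
The integral runs over the points at a distance $d>1$ from $[0,L]$, where $|\Phi|\leq(|a|+|b|)/d$. By (i), every derivative of $\psi$ is therefore bounded by $c(1+|A|+|B|)$.

To bound $\re\psi$ from below, suppose that $|a|\geq|b|$ and $|a|\geq4$, and take $x=-d$. With $\lambda=b/a\in[-1,1]$ and $t=d/(d+L)$,
\begin{equation}
|\Phi|=\frac{|a|}{d}(1+\lambda t)\geq\frac{|a|}{d(d+1)},\qquad
-\frac{\partial\ln|\Phi|}{\partial\ln d}=\frac{1+\lambda t^2}{1+\lambda t}\in(0,2].
\end{equation}
Hence $|\Phi|=1$ at some $d_0\geq|a|^{1/2}-1\geq1$, and $1/4\leq|\Phi|\leq1$ for $d_0<d<2d_0$. If $|b|>|a|$, the same argument applies at $x=L+d$. In all cases
\begin{equation}
\int(1-\cos\Phi)\,dx\geq\left(1-\cos\tfrac14\right)\left[\max(|a|,|b|)^{1/2}-2\right].
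\end{equation}
The average of $\max(|a|,|b|)^{1/2}$ is continuous and homogeneous of degree $1/2$ in $(A,B)$, and by (iii) it vanishes only at the origin. Thus $\re\psi\geq c(|A|+|B|)^{1/2}-1$. All Schwartz seminorms of $e^{-\psi}$, and hence of the centered density, are then bounded uniformly in $L$. This proves the claim.

The same distribution, dilated by $L$, is a convolution factor of $\nu_{\sigma L}$. Therefore $\|\nabla^j\nu_{\sigma L}\|\leq cL^{-j}$, and a shift by $u$ changes $\nu_{\sigma L}$ in norm by at most $\min(2,c|u|/L)$. Let $L\geq2$ and $\ell=(\ln L)/L$. Setting $u=u(y)$, integrating this bound over $-1<y<2$ and averaging over $w$ gives $O(\ell)$. In particular, $\|(\mu-1)\nu_{\sigma L}\|\leq c\ell$, where $1$ is the unit mass at the origin.

The generator of the semigroup $\nu_L$, applied to $\nu_{\sigma L}$, obeys the same bound. Its jumps with $-1<y<2$ have just been estimated. For the other jumps we use Taylor's formula. The first-order term has a finite principal value and contributes $O(1/L)$, as does the drift $-(C,C)$, and the remainder is $O(1/L^2)$. We now take $\sigma=1/(i+j)$, split $\nu_L$ into $i+j$ equal factors and let one operator act on each. This gives
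\begin{equation}
\left\|(\mu-1)^j\,\partial_L^i\nu_L\right\|\leq c\,\ell^{\,i+j},\qquad L\geq2 .
\label{key}
\end{equation}

\subsection{Summation over the number of levels}

For a function $f$ of $L$ we write $[f]_n=\int\Pi_n(L)f(L)\,dL$. The range $L<3$ has weight $O(3^n/n!)$. In estimates for large $n$ we may therefore cut off $f$ smoothly between $L=3$ and $L=2$, and we do so without further mention. Since $\Pi_n'=\Pi_{n-1}-\Pi_n$, integration by parts gives
\begin{equation}
[f]_{n-1}=[f-f']_n .
\label{lower}
\end{equation}
Up to the cutoff error, Eq.~(\ref{rhon}) then yields
\begin{equation}
\rho_{n+1}-2\rho_n+\rho_{n-1}=\left[(\mu-1+\partial_L)^2\nu_L\mu^{n-1}\right]_{n+1}.
\end{equation}
By Eq.~(\ref{key}) the norm of this measure is $O(n^{-2+\epsilon})$, which is summable. The power series of $(1-z)^2\sum_nz^n\rho_n$ thus converges in norm for $|z|\leq1$. Consequently $\rho^{(z)}=\sum_nz^n\rho_n$ extends continuously from $|z|<1$ to every $z\neq1$ on the unit circle. Its Fourier transform is a geometric series with the sum~(\ref{W}).

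For $0<|z|<1$, Eqs.~(\ref{Lambda}) and (\ref{LQ}) give
\begin{equation}
\int z^{\ind Y-\ind X}d\rho^{(z)}=\sum_{q\geq0}\Lambda_qz^q=\frac{1+z}{2(1-z)}+\frac{I_0}{2}+\sum_{q\geq1}I_qz^q .
\end{equation}
The $I_q$ are absolutely summable by Eq.~(\ref{law}), whose proof does not use the present result. Letting $z\to e^{i\omega}$, where $(1+z)/(1-z)$ is imaginary, we obtain Eq.~(\ref{exact}).

For $r=1$, outside the null set $XY=0$,
\begin{equation}
z^{\ind Y-\ind X}=\cos^2\frac{\omega}{2}+\frac{i}{2}\sin\omega\,(\sgn Y-\sgn X)+\sin^2\frac{\omega}{2}\,\sgn X\sgn Y .
\end{equation}
We insert $\sgn X=\lim_{T\to\infty}(i\pi)^{-1}\int_{1/T<|A|<T}e^{iAX}dA/A$. The truncated integrals are uniformly bounded and $\rho^{(z)}$ is finite, so the limit commutes with the integration. Since $2\re W(0,0)=1$, Eq.~(\ref{exact1}) follows.

\section{Determination of the spacing covariances\label{Cov}}

The probabilities $Q_m(n)$ refer to a fixed number of inner levels. We first express them through averages over the unconstrained Poisson process, and then evaluate these averages.

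\subsection{Removal of the constraint on the level number}

For a function $h(m)$, let $p(n,L)$ be its average given $\cN_0(L)=n$, and let $\Delta$ be the forward difference in $n$. The function $p$ is the integral against $\nu_L\mu^n$ of a bounded function of $(X,Y)$ that does not depend on $L$. Equation~(\ref{key}) therefore gives $|\partial_L^i\Delta^jp|\leq c\ell^{i+j}$ for all $n\geq0$. Define
\begin{equation}
R_i\{h\}(L)=L^i\sum_{l\geq0}\Pi_l(L)\,\Delta^ip(l,L).
\label{Ri}
\end{equation}
Each factor $L\Delta$ is the change caused by one additional level, integrated over its position in $(0,L)$. A derivative of the sum with respect to $L$ acts on $p$ as $\Delta+\partial_L$, so that
\begin{equation}
\partial_L^jR_i=O(L^{-j+\epsilon})\qquad\text{for all }i,j .
\label{symbol}
\end{equation}

We use the Poisson-Charlier expansion, a standard tool of depoissonization~\cite{Jacquet1998}. A polynomial $\tilde p$ of degree at most 7 satisfies
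\begin{equation}
\Pi_n(L)\tilde p(n)=\sum_{i=0}^7\frac{L^i\,\Pi_n^{(i)}(L)}{i!}\sum_l\Pi_l(L)\Delta^i\tilde p(l).
\label{Charlier}
\end{equation}
Indeed, after multiplication by $z^n$ and summation over $n$, this is Taylor's formula about $t=L$ for the polynomial $\sum_l\Pi_l(t)\tilde p(l)$ at $t=zL$. The Charlier polynomials $H_i=L^i\Pi_n^{(i)}/\Pi_n$ obey $H_{i+1}=(n-L-i)H_i-iLH_{i-1}$. Hence $|H_i|\leq cV^i$ with $V=|n-L|+\sqrt L$.

Choose $\tilde p$ to coincide with $p(\cdot,L)$ at $n,\dots,n+7$. Repeated summation of the bound on $\Delta^8p$ gives $|\Delta^i(p-\tilde p)(l)|\leq c(1+|l-n|)^{8-i}\ell^8$. Its average with the weights $\Pi_l(L)$ is at most $cV^{8-i}\ell^8$. Thus
\begin{equation}
\Pi_n(L)\,p(n,L)=\sum_{i=0}^7\frac{\Pi_n^{(i)}(L)}{i!}R_i(L)+O\!\left(\Pi_n(L)V^8\ell^8\right).
\end{equation}
As a function of $L$, $\Pi_n$ is a gamma density with mean and variance $n+1$, so the error integrates to $O(n^{-4+\epsilon})$. Integrating by parts and dropping the terms $i\geq4$ by Eq.~(\ref{symbol}), we find
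\begin{equation}
[p(n,\cdot)]_n=\sum_{i=0}^3\frac{(-1)^i}{i!}\left[\partial_L^iR_i\{h\}\right]_n+O(n^{-4+\epsilon}).
\label{depois}
\end{equation}
When $h$ is the indicator function of a value $m$, the left side is $Q_m(n)$.

Next we shift $n$. If $f^{(j)}=O(L^{-j+\epsilon})$ for all $j$, then
\begin{equation}
[f]_{q-m}=[\tilde f]_q+O(q^{-4+\epsilon}),\qquad \tilde f=\sum_{j=0}^3\binom{m}{j}(-\partial_L)^jf .
\label{shiftn}
\end{equation}
For $m\geq0$ this follows by iterating Eq.~(\ref{lower}). For $m<0$ we use $[\tilde f]_q=[(1-\partial_L)^{|m|}\tilde f]_{q+|m|}$ together with $(1-\partial_L)^{|m|}\tilde f=f+O(L^{-4+\epsilon})$. Inserting Eqs.~(\ref{depois}) and (\ref{shiftn}) into Eq.~(\ref{LQ}) gives
\begin{equation}
\Lambda_q=\sum_{i+j\leq3}\frac{(-1)^{i+j}}{i!}\left[\partial_L^{i+j}R_i\{\tbinom{m}{j}\}\right]_q+O(q^{-4+\epsilon}).
\end{equation}
The terms with $j=0$ add up to 1, and $R_0\{m\}=\langle m\rangle=0$. With primes denoting derivatives in $L$, what remains is
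\begin{equation}
I_q=\Big[R_1''\{m\}+\tfrac12R_1'''\{m\}-\tfrac12R_2'''\{m\}
+\tfrac12R_0''\{m^2\}-\tfrac12R_1'''\{m^2\}-R_0'''\{\tbinom{m}{3}\}\Big]_q+O(q^{-4+\epsilon}).
\label{six}
\end{equation}

We will show that each of these $R_i$ has the form $\alpha\ln L+{\rm const}+f(L)$ with $f=O(L^{-s+\epsilon})$, $s=1$ or $2$. Such expansions may be differentiated. The remainder $f$ satisfies Eq.~(\ref{symbol}), and the Landau-Kolmogorov inequality on $(L,2L)$ states that, for $j<K$,
\begin{equation}
L^j\sup|f^{(j)}|\leq c\sup|f|+c\,(\sup|f|)^{1-j/K}\left(L^K\sup|f^{(K)}|\right)^{j/K}.
\label{LK}
\end{equation}
Taking $K$ large gives $f^{(j)}=O(L^{-s-j+\epsilon})$.

\subsection{Averages at one energy}

Let $\Xi_\sigma(M)=\langle\ind[G(0)+M-C]\rangle$ for unperturbed levels of density $\sigma$, and let $\Xi=\Xi_1$. We compute it with the harmonicity argument that underlies the Cauchy law of Aizenman and Warzel~\cite{Aizenman2015}. For ${\rm Im}\,\zeta>0$ the matrix ${\rm Im}\,G(\zeta)$ is positive definite. Hence ${\rm Im}\tr\ln[G(\zeta)+M-C]$ is harmonic in $\zeta$ and lies between $0$ and $\pi r$. Its average is harmonic, bounded and independent of $\re\zeta$, and is therefore constant. For $\zeta\to i0$ this average tends to $\pi[r-\Xi_\sigma(M)]$, because $G(0)$ has a density. On the other hand, $G(i\eta)$ has mean $i\pi\sigma$ and variance $O(1/\eta)$, so for $\eta\to\infty$ it may be replaced by $i\pi\sigma$. Equating the two limits gives
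\begin{equation}
\Xi_\sigma(M)=\frac{1}{\pi}\tr\operatorname{arccot}\frac{C-M}{\pi\sigma},\qquad 0<\operatorname{arccot}<\pi .
\label{Xi}
\end{equation}

An additional level in $(0,L)$ acts on functions of $G(0)$ and of $G(L)$, respectively, through the commuting operators
\begin{equation}
\cA_\pm F(M)=\int_0^L\langle F(M\pm w/x)-F(M)\rangle\,dx .
\end{equation}
Therefore $R_i\{m\}=(\cA_-^i-\cA_+^i)\Xi(0)$. From here on, operator estimates refer to smooth functions with bounded derivatives, and they hold uniformly for every derivative. By Taylor's formula and (ii), $\partial_L\cA_\pm=\pm\cD/L+\cD_2/L^2+O(L^{-3})$. Here $\cD$ is the derivative in the direction of the unit matrix, and the second-order operator $\cD_2$ is the same for both signs. Integration over $L$ yields
\begin{equation}
\cA_+-\cA_-=2\cD\ln L+\mathcal{B}+O(L^{-2}),\qquad \cA_++\cA_-=\cC+O(L^{-1}),
\label{Apm}
\end{equation}
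with $\mathcal{B}$ and $\cC$ independent of $L$. The operator $\cC$ adds a level anywhere on the line. It thus generates an increase of the density, $\cC\Xi_\sigma=\partial_\sigma\Xi_\sigma$. Equation~(\ref{Xi}) gives
\begin{equation}
\cD\Xi_\sigma(0)=\frac{1}{\pi^2}\sum_a\frac{\sigma}{\sigma^2+\cot^2\theta_a},\qquad
\cD\Xi(0)=\frac{g_1}{\pi^2},\qquad \cD\cC\Xi(0)=\frac{g_2}{\pi^2}.
\end{equation}
Factorizing $\cA_+^2-\cA_-^2$, we arrive at
\begin{equation}
R_1\{m\}=-\frac{2g_1}{\pi^2}\ln L+{\rm const}+O(L^{-2}),\qquad
R_2\{m\}=-\frac{2g_2}{\pi^2}\ln L+{\rm const}+O(L^{-1+\epsilon}).
\label{onepoint}
\end{equation}

\subsection{Averages at two energies}

The last three terms of Eq.~(\ref{six}) involve the joint distribution of $G(0)$ and $G(L)$. We compare it with that of two independent copies. For $0\leq t\leq1$, let a Poisson sequence of density $t$ contribute to both matrices, and let two further independent sequences of density $1-t$ contribute to one matrix each. Let $F_t(M,M')$ be the resulting average of $h(m)$ after the two matrices have been shifted by $M$ and $M'$. Then $R_0\{h\}=F_1(0,0)$, while $F_0$ does not depend on $L$. One of the densities $t$ and $1-t$ is at least $1/2$. By Sec.~\ref{Smooth}, all derivatives of $F_t$ in $M,M'$ are therefore bounded uniformly in $t$ and $L$.

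Let $T_x$ shift $M$ by $w/x$, and let $T_x'$ shift $M'$ by $w/(x-L)$. Subtracting the generators of the two kinds of sequences gives
\begin{equation}
\partial_tF_t=\cK F_t,\qquad \cK=\int_{-\infty}^\infty\langle(T_x-1)(T_x'-1)\rangle\,dx .
\end{equation}
The integrand is $O[(1+|x|)^{-1}(1+|x-L|)^{-1}]$, so that $\cK=O(\ell)$. Taylor's formula in $t$ yields
\begin{equation}
F_1=F_0+\cK F_0+O(\ell^2).
\label{Duhamel}
\end{equation}
For every $h$ this implies
\begin{equation}
R_0\{h\}=F_0(0,0)+O(L^{-1+\epsilon}).
\label{two1}
\end{equation}

Now let $h=m^2$. We have $R_1\{m^2\}=\int_0^L\langle T_xT_x'-1\rangle\,dx\,F_1(0,0)$. The operator in this expression is $O(\ln L)$. Up to $O(\ell)$ it is the sum of $\cA_+$ acting on $M$ and $\cA_-$ acting on $M'$. We replace $F_1$ by $F_0$ at the cost $O(\ell\ln L)$. Since $F_0$ is symmetric in its two arguments, at $(0,0)$ both operators may be taken to act on $M$. By Eq.~(\ref{Apm}) the logarithms then cancel, and
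\begin{equation}
R_1\{m^2\}={\rm const}+O(L^{-1+\epsilon}).
\label{two2}
\end{equation}

For $R_0\{m^2\}$ we need one more order. The operator $\cK$ annihilates functions of only one argument, so only the mixed term of $m^2$ contributes,
\begin{equation}
\cK F_0(0,0)=-2\int\langle f_w(x)f_w(x-L)\rangle\,dx,\qquad f_w(x)=\Xi(w/x)-\Xi(0).
\end{equation}
Write $f_w=\alpha_w\chi+\tilde f_w$, where $\chi(x)=x/(1+x^2)$ and $\alpha_w$ is the derivative of $\Xi$ at $0$ in the direction $w$. Then $|\tilde f_w(x)|\leq c(1+|w|^2)/(1+x^2)$. The term with two factors $\chi$ contains $\int\chi(x)\chi(x-L)\,dx=2\pi/(L^2+4)$. The term with two factors $\tilde f_w$ is also $O(L^{-2})$. The cross terms add up to
\begin{equation}
\alpha_w\int\tilde f_w(x)\,[\chi(L+x)-\chi(L-x)]\,dx .
\end{equation}
For $|x|<L/2$ the bracket is $O(|x|/L^2)$, and for $|x|>L/2$ we use $\tilde f_w=O(x^{-2})$. Both ranges contribute $O(L^{-2}\ln L)$. Equation~(\ref{Duhamel}) therefore gives
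\begin{equation}
R_0\{m^2\}={\rm const}+O(L^{-2+\epsilon}).
\label{two3}
\end{equation}

\subsection{Asymptotic law and sum rule}

By Eqs.~(\ref{two1}), (\ref{two2}), (\ref{two3}) and (\ref{LK}), the last three terms of Eq.~(\ref{six}) are $O(q^{-4+\epsilon})$. Inserting Eq.~(\ref{onepoint}) into the first three, we obtain
\begin{equation}
I_q=\frac{2}{\pi^2}\left[\frac{g_1}{L^2}+\frac{g_2-g_1}{L^3}\right]_q+O(q^{-4+\epsilon}).
\end{equation}
Since $[L^{-2}]_q=q^{-2}+q^{-3}+O(q^{-4})$ and $[L^{-3}]_q=q^{-3}+O(q^{-4})$, this is Eq.~(\ref{law}).

By Eqs.~(\ref{depois}) and (\ref{two1}), $Q_m(n)$ tends to a limit $Q_m(\infty)$. This is the distribution of the difference of two independent copies of $\xi$, and it has mean zero. Summing Eq.~(\ref{LQ}) and using $\sum_mQ_m(n)=1$, we find
\begin{equation}
\sum_{q=0}^K\Lambda_q=K+1-\sum_mmQ_m(\infty)+o(1)=K+1+o(1).
\end{equation}
In view of Eq.~(\ref{Lambda}), this is the sum rule $S(0)=1$. It follows that
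\begin{equation}
S(\omega)=1-2\sum_{l\geq1}I_l(1-\cos l\omega),\qquad \langle\delta_q^2\rangle=q-2\sum_{l\geq1}\min(l,q)\,I_l .
\end{equation}
For small $\omega>0$ one has $\sum_l(1-\cos l\omega)/l^2=\pi\omega/2-\omega^2/4$ and $\sum_l(1-\cos l\omega)/l^3=-\frac12\omega^2\ln\omega+O(\omega^2)$. The remainder in Eq.~(\ref{law}) contributes $O(\omega^2)$ to $S$ and $O(1)$ to $\langle\delta_q^2\rangle$. This proves Eq.~(\ref{small}).

\section{Comparison with semi-Poisson statistics\label{Comparison}}

An asymptotic law does not exclude semi-Poisson behavior over the range accessible in an experiment. For that we need Eq.~(\ref{bound}), which we now prove. Let $\vartheta$ be the indicator function of the event $\cN_0(L)<q$. By Eqs.~(\ref{Lambda}) and (\ref{shift}),
\begin{equation}
q^2+\langle\delta_q^2\rangle=2\sum_{l<q}(q-l)\Lambda_l=2\int_0^\infty\langle\max(q-\cN,0)\rangle\,dL\geq2\int_0^\infty\langle(q-\cN_0-m)\vartheta\rangle\,dL .
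\end{equation}
The part without $m$ equals $q(q+1)$. Thus $\langle\delta_q^2\rangle\geq q-2U$ with $U=\int_0^\infty\langle m\vartheta\rangle\,dL$.

Let $\xi^+(0)$ be the value of $\xi(0)$ after an independent level has been added at $L$, and let $\xi^+(L)$ be the value of $\xi(L)$ after one has been added at $0$. By the Mecke formula~\cite{Last2017}, integrating over the position of an added level is equivalent to summing over the levels of the Poisson process. The factor $\vartheta$ selects the $q$ nearest levels on one side. Hence $\int\langle\xi^+(0)\vartheta\rangle\,dL$ and $\int\langle\xi^+(L)\vartheta\rangle\,dL$ both equal $q\langle\xi\rangle$, and
\begin{equation}
U=\int_0^\infty\left\langle\left\{[\xi^+(0)-\xi(0)]+[\xi(L)-\xi^+(L)]\right\}\vartheta\right\rangle dL .
\end{equation}
Each square bracket is $0$ or $1$, because it is the effect of a positive perturbation of rank at most one.

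For $L<2q$ we omit $\vartheta$, and the integrand becomes $\langle\Xi(w/L)-\Xi(-w/L)\rangle$. This is at most 1, again because of the rank. It is also at most $2r/(\pi^2L)$, since by Eq.~(\ref{Xi}) the derivative of $\Xi$ in the direction $w$ is $\tr\{w[\pi^2+(C-M)^2]^{-1}\}\leq|v|^2/\pi^2$. This range therefore contributes at most $(2r/\pi^2)[1+\ln(\pi^2q/r)]$ to $U$.

For $L>2q$ we bound the braces by 2. Let $\Gamma$ be the position of the $q$th positive unperturbed level, so that $\langle e^{\Gamma/2}\rangle=2^q$. Using $x\leq(2/e)e^{x/2}$, we get $\int_{2q}^\infty\langle\vartheta\rangle\,dL=\langle\max(\Gamma-2q,0)\rangle\leq(2/e)^{q+1}$. This completes the proof of Eq.~(\ref{bound}).

For $r\leq q/4$ the right side of Eq.~(\ref{bound}) is at least $0.526\,q-4(2/e)^{q+1}$, which exceeds $q/2$ for all $q\geq9$. The semi-Poisson variance at such $q$ therefore requires more than $q/4$ scatterers, whatever their strength. For two antennas it is excluded at every $q\geq9$. For example, $\langle\delta_{20}^2\rangle>15.4$, whereas the semi-Poisson value is 10. At low frequency the two power spectra have the same exponent 2, but by Eq.~(\ref{small}) their amplitudes differ by a factor of two.

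We can also test the form-factor approximation~\cite{Faleiro2004}, which at small $\omega$ reads $\langle P_k\rangle\approx K(\omega/2\pi)/\omega^2+O(1)$. For one scatterer the form factor is a power series, $K(\tau)=1-|D|^2\tau/4+O(\tau^2)$, with a diffraction constant of modulus $|D|=4\sin\theta$~\cite{Giraud2002,Rahav2002}. This reproduces the first two terms of the power spectrum in Eq.~(\ref{small}), which is an independent check. It does not give the logarithm. The absolute error of the approximation thus diverges for $\omega\to0$ unless $\cos2\theta=0$.

These results imply that the long-range agreement with semi-Poisson statistics reported in Refs.~\cite{Bialous2016,Bialous2023} cannot be produced by two point scatterers acting on a complete Poisson spectrum. Several effects outside the model may contribute to it. The levels analyzed in Ref.~\cite{Bialous2016} lie among the lowest thousand, where short periodic orbits reduce the long-range fluctuations of the rectangle itself~\cite{Berry1985}. The unfolding of short sequences acts in the same direction. In addition, real antennas are open channels, and overlapping resonances may be lost. For a $46.3\times20.2$~cm$^2$ cavity Weyl's formula gives about 310 levels between 13.5 and 16.7~GHz, whereas 225 were analyzed there. We have not reanalyzed the data and do not decide between these effects.

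\section{Conclusions}

For Poissonian unperturbed levels and any number of point scatterers, we obtained the power spectrum of a singular billiard at all frequencies, Eqs.~(\ref{exact}) and (\ref{exact1}), and the covariances of distant spacings, Eq.~(\ref{law}). The covariances decay with the same power as in RMT but have the opposite sign, and their first two coefficients are fixed by the phase shifts. The resulting long-range statistics differs from semi-Poisson statistics at every coupling, and for two scatterers the difference is guaranteed from nine spacings on. For complete sequences of highly excited levels, such as may be measured in superconducting cavities, the formulas give predictions without free parameters once the phase shifts and positions of the scatterers are known. Proving the Poisson hypothesis for actual rectangles, and extending the theory to open antennas, remain open problems.

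\end{document}
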